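\documentclass[aps,prl,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\runin}[1]{\emph{#1}.---}
\newcommand{\bn}{\mathbf n}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{Proof of a dissipative time crystal in parametric oscillators with a traveling-wave pump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A discrete time crystal oscillates at a multiple of its driving period and retains the phase of this oscillation indefinitely in spite of noise. Coupled parametric oscillators are among the simplest candidates, but the evidence that they order has been approximate or numerical. In this work we prove that weakly nonlinear parametric oscillators, joined by static nearest-neighbor springs and coupled to one thermal bath, form a time crystal in two or more dimensions if the pump is a traveling wave. The wavevector of the pump can be arbitrarily small. We first show that such a pump gives domain walls a direction-dependent velocity, which erases droplets of the wrong phase in linear time. We then control the full inertial dynamics with Gaussian noise for all times. The period doubling persists forever on the infinite lattice, and for a time exponential in the side length on a torus. It survives Ising symmetry breaking, weak quenched disorder, and weak forces of arbitrary time dependence, including forces at the subharmonic frequency itself.
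\end{abstract}

\maketitle

The proposal that matter can spontaneously break time-translation symmetry~\cite{wilczek} has found its clearest realization in periodically driven systems, whose response can lock to a multiple of the driving period~\cite{khemani,else}. Such a discrete time crystal must avoid being heated by its drive. A bath removes the heat but also supplies noise, which allows each part of the system to slip by one period. The question is whether interactions can repair these slips for an infinite time.

For classical systems the answer depends on the model. Driven chains of pendula have a finite, activated lifetime~\cite{yao}. Cellular automata built on Toom's rule~\cite{toom} have an infinite one~\cite{bennett}, as do coupled maps designed to imitate them~\cite{gielis}. Machado \emph{et al.}~\cite{machado} encoded Toom's rule in Langevin oscillators with switched several-body potentials. They tested the necessary bound on correlated errors numerically and left its proof open. More recently, Stahl \emph{et al.}~\cite{stahl} proved that suitably designed driven spin Hamiltonians can simulate any automaton, and Chakraborty and Lee~\cite{chakraborty} proved stability for new asynchronous automata. Both works concern discrete variables.

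Yi-Thomas and Sau~\cite{ys} proposed that an ordinary array of weakly nonlinear parametric oscillators is already a time crystal. They mapped it to Ginzburg-Landau (GL) dynamics at leading order in the nonlinearity, and supported its robustness with a Glauber simulation and a field-theoretic argument. This mapping does not control the neglected terms over an infinite time. GL order is also limited in its stability, since a force with twice the driving period acts as a magnetic field and selects one phase.

In this work we prove time-crystalline order for such an array with weak springs, after one change: the phase of the pump advances slightly from site to site. The theorem concerns the microscopic equations of motion, and its noise threshold has the scaling predicted in Ref.~\cite{ys}. The order is more stable than GL order, because the perturbations need not be periodic. To our knowledge this is the first proof of a time crystal at positive temperature for parametric oscillators with static two-body couplings.

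The proof builds on two known ideas. Direction-dependent wall motion was proposed as a source of generic bistability in continuous systems by He, Jayaprakash and Grinstein~\cite{he}. Pump phases are known to tune the coupling of parametric oscillators~\cite{yamaji}, and unequal oscillators can have asymmetric effective couplings~\cite{han}. Traveling pumps have also been used to create chiral and frustrated dynamics~\cite{lambert,mahore}. We show that an arbitrarily small phase gradient suffices for error correction, and we prove a bound on correlated errors of the kind left open in Ref.~\cite{machado}. The longer derivations are in the Supplementary Material (SM) below.

\runin{Period doubling under a traveling pump}%
Consider oscillators on $\mathbb Z^d$, $d\ge2$, with Hamiltonian
\begin{equation}
H=\frac12\sum_j\big[\dot\phi_j^2+\omega^2(t-\tau\cdot j)\phi_j^2\big]+\frac J2\sum_{\langle ij\rangle}(\phi_i-\phi_j)^2 .
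\end{equation}
The function $\omega^2$ is bounded and has period $T$. We call the vector $\tau$ the \emph{tilt}; Ref.~\cite{ys} has $\tau=0$. We also allow a torus of side $L$ with $L\tau\in2T\mathbb Z^d$, and write $L=\infty$ for $\mathbb Z^d$. Distances are measured in the $\ell^1$ norm.

Let the damping $\Gamma>0$ place a single oscillator at its period-doubling threshold. Then the equations
\begin{equation}
\ddot f+\Gamma\dot f+\omega^2f=0,\qquad \ddot h-\Gamma\dot h+\omega^2h=0
\label{eq:fh}
\end{equation}
have solutions that change sign under $t\to t+T$. With $k=\Gamma h-\dot h$, the combination $h\dot f+kf$ is constant, and we normalize it to $1$. The amplified and squeezed coordinates are
\begin{equation}
A=h\dot\phi+k\phi,\qquad S=f\dot\phi-\dot f\phi,
\end{equation}
with inverse $\phi=fA-hS$, $\dot\phi=\dot fA+kS$. Under any additional force $I(t)$ they obey exactly
\begin{equation}
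\dot A=hI,\qquad \dot S=-\Gamma S+fI .
\label{eq:AS}
\end{equation}
At site $j$ we use $f_j(t)=f(t-\tau\cdot j)$, and likewise $h_j$ and $k_j$.

Set $a=f^2+h^2$, which is positive, and let a bar denote the average over $2T$. We call the pump \emph{admissible} if $f$ and $h$ can be chosen so that
\begin{equation}
\beta(t)\equiv\Gamma h^2-\tfrac34\dot a>0,\qquad \overline{hf}>0,\qquad \overline{h\dot f}>0 .
\label{eq:adm}
\end{equation}
The first condition will exclude competing attractors at large amplitude. It also makes the bifurcation supercritical. Indeed,
\begin{equation}
hA+fS=a\dot\phi+\big(\Gamma h^2-\tfrac12\dot a\big)\phi .
\label{eq:id}
\end{equation}
Putting $\phi=f$, multiplying by $f^3$ and averaging gives $\overline{hf^3}=\overline{\beta f^4}>0$. Both the sinusoidal pump and the two-valued waveform of Ref.~\cite{ys} can be made admissible, as shown in SM~A.

\begin{lemma}\label{lem:pump}
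Let $T=\pi$, and let $\Pi(t)$ be $\sin2t$ or $\frac\pi4\operatorname{sgn}(\sin2t)$. For every sufficiently small $\Gamma>0$ there are $P=2+O(\Gamma)$ and $\Delta=O(\Gamma)$ such that $\omega^2=1+\Gamma[\Delta-P\,\Pi(t)]$ is admissible.
\end{lemma}

\runin{Weak nonlinearity, springs and noise}%
We now move away from threshold by an amount $\epsilon\ll1$ and take $J=\epsilon K$. The equations of motion are
\begin{align}
&\ddot\phi_j+\Gamma\dot\phi_j+\omega^2(t-\tau\cdot j)\phi_j=\epsilon F_j+\sqrt{2\epsilon\theta}\,\dot B_j,\label{eq:model}\\
&F_j=-g\phi_j^3-\lambda\phi_j^2+\nu\dot\phi_j+K\sum_{i\sim j}(\phi_i-\phi_j)+w_j ,\notag
\end{align}
where $g>0$ and the $B_j$ are independent Brownian motions. The bath has temperature $\epsilon\theta/(\Gamma-\epsilon\nu)$, and $\theta$ is the parameter $\epsilon D_{\rm m}$ of Ref.~\cite{ys}. The coefficient $\lambda$ breaks the Ising symmetry $\phi\to-\phi$. The perturbation $w_j(t)$ is any non-anticipating force with
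\begin{equation}
|w_j|\le\delta\max_{|i-j|\le1}\big(1+|\phi_i|+|\dot\phi_i|\big).
\label{eq:w}
\end{equation}
This includes disorder in the frequencies, damping and springs, as well as bounded forces with any dependence on space and time. On $\mathbb Z^d$ we consider solutions that grow subexponentially in $|j|$ on bounded time intervals.

To identify the slow dynamics, put $S=w=\theta=0$ in the equation for $A_j$ and average over $2T$. The $\lambda$ term drops out because $hf^2$ is antiperiodic. In the slow time $s=\epsilon t$ the result, with $u$ in place of $A$, is
\begin{equation}
\partial_su_j=\nu_{\rm e}u_j-g_{\rm e}u_j^3+K\sum_{\mu,\pm}\chi(\pm\tau_\mu)(u_{j\pm\hat\mu}-u_j).
\label{eq:amp}
\end{equation}
Here $\chi(x)=\overline{h(t)f(t-x)}$, $g_{\rm e}=g\,\overline{hf^3}>0$, and
\begin{equation}
\nu_{\rm e}=\nu\,\overline{h\dot f}+K\sum_{\mu,\pm}\big[\chi(\pm\tau_\mu)-\chi(0)\big].
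\end{equation}
We work above threshold, $\nu_{\rm e}>0$, and rescale $\epsilon$ and $\phi$ so that $\nu_{\rm e}=g_{\rm e}=2$. The stable uniform states are then $u=\pm1$, corresponding to $\phi_j=\pm f_j(t)$.

By Eq.~\ref{eq:adm}, $\chi(0)>0$ and $\chi'(0)<0$. A small tilt therefore keeps all couplings in Eq.~\ref{eq:amp} positive, but makes the forward and backward ones unequal, even though the springs are reciprocal. This has the following consequence for the exact dynamics.

\begin{theorem}
Fix $d\ge2$ and an admissible pump. There are $\tau_0,K_0>0$ with the following property. Let $0<|\tau|\le\tau_0$ and $K\ge K_0/|\tau|^2$, and let $\lambda\in\mathbb R$ and $\eta>0$ be arbitrary. Then there are positive constants $\epsilon_0,\theta_0,\delta,c,\Lambda,L_0$ such that, whenever $0<\epsilon\le\epsilon_0$, $0<\theta\le\theta_0$, $L_0\le L\le\infty$ and Eq.~\ref{eq:w} holds, every solution of Eq.~\ref{eq:model} with
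\begin{equation}
\tfrac12\le\pm A_j(0)\le2,\qquad |S_j(0)|\le2\qquad\text{for all }j
\label{eq:init}
\end{equation}
satisfies
\begin{equation}
\big\langle[\phi_j(t)\mp f(t-\tau\cdot j)]^2\big\rangle\le\eta^2
\label{eq:main}
\end{equation}
at every site and at all times $\Lambda\le\epsilon t\le e^{cL/\theta}$. The sign is the same at all sites, and for $L=\infty$ there is no upper limit on $t$.
\end{theorem}

Since $f(t+T)=-f(t)$, the order parameter $\langle\phi_j(t)-\phi_j(t+T)\rangle$ stays within $2\eta$ of $\pm2f_j(t)$. The Cauchy-Schwarz inequality also gives
\begin{equation}
\langle\phi_i(t)\phi_j(t')\rangle=f_i(t)f_j(t')+O(\eta)
\end{equation}
at all separations in space and time in this range. The infinite system thus has long-range order and an infinite autocorrelation time. On a torus the lifetime is at least activated, with a barrier proportional to $L$. Neither $\theta_0$ nor $\delta$ depends on $\epsilon$ or $L$.

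\runin{Erosion of domains}%
We first study Eq.~\ref{eq:amp}. Because its couplings are positive, it obeys the comparison principle: a bounded solution that starts above a subsolution stays above it. In particular $|u|\le M$ is preserved for any $M\ge1$. Influence also spreads at a finite speed. If two solutions bounded by $M$ initially agree within distance $R$ of $j$, iterating the integral equation shows that they differ at $j$ by at most
\begin{equation}
2M(C_0s)^R/R!\,,
\label{eq:speed}
\end{equation}
where $C_0$ is the Lipschitz constant of the right side of Eq.~\ref{eq:amp} on $|u|\le M$.

\begin{lemma}\label{lem:front}
There are $\tau_0,K_0>0$ such that, for $0<|\tau|\le\tau_0$ and $K\ge K_0/|\tau|^2$, there are vectors with $\bn_1+\bn_2+\bn_3=0$ and the following property. For any $M\ge1$ and all sufficiently large $\Lambda$ there are numbers with $b_1+b_2+b_3<0$ such that $u_j(\Lambda)\ge\frac34$ whenever $|u(0)|\le M$ and $u_i(0)\ge\frac12$ throughout one of the half-spaces $\bn_\alpha\cdot(i-j)\ge-b_\alpha$.
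\end{lemma}

\begin{proof}
Let $\ell=\sqrt K$, $D_\mu=\frac12[\chi(\tau_\mu)+\chi(-\tau_\mu)]$ and $E_\mu=\chi(\tau_\mu)-\chi(-\tau_\mu)$. Choose $\tau_0$ so that $\chi(\pm\tau_\mu)\ge\chi(0)/2$ and $|E_\mu|\ge|\chi'(0)\tau_\mu|$. Label the axes so that $|\tau_1|\ge|\tau|/d$. The error terms below are uniform in $\tau$.

Take a vector $\bn$ with $\sum_\mu D_\mu n_\mu^2=1$. On a profile $U(\bn\cdot i/\ell)$ with bounded derivatives, the coupling term of Eq.~\ref{eq:amp} equals
\begin{equation}
\ell(\mathbf E\cdot\bn)U'+U''+\frac\gamma\ell U'''+O(\ell^{-2}),
\end{equation}
where $\gamma=\frac16\sum_\mu E_\mu n_\mu^3$. We use
\begin{equation}
U(x)=\tanh\Big[x+\frac{6\gamma}{5\ell}\ln\cosh x\Big],
\end{equation}
which increases from $-1$ to $1$ when $\ell$ is large. Write $y=\tanh x$ and $\sigma=y'=1-y^2$. Then $U=y+(\gamma/\ell)U_1+O(\ell^{-2})$ with $U_1=\frac65\sigma\ln\cosh x$, uniformly in $x$ and also for derivatives. Direct differentiation gives $y''+2y(1-y^2)=0$ and
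\begin{equation}
U_1''+(2-6y^2)U_1=6\sigma^2-\tfrac{24}5\sigma=-y'''-\tfrac45y'.
\label{eq:U1}
\end{equation}

Following the method of Fife and McLeod~\cite{fife}, lower the profile by a small $\kappa>0$:
\begin{align}
\underline u_i(s)&=U(\bn\cdot i/\ell-vs-x_0)-\kappa,\\
v&=-\ell\,\mathbf E\cdot\bn+\frac{4\gamma}{5\ell}+6\kappa .
\label{eq:v}
\end{align}
Insert $\underline u$ into Eq.~\ref{eq:amp} and subtract the left side from the right. The drift terms cancel exactly, and the terms of order $1/\ell$ cancel by Eq.~\ref{eq:U1}. The terms linear in $\kappa$ give $6\kappa\sigma-\kappa(2-6y^2)=4\kappa$. The remainder is $O(\ell^{-2}+\kappa/\ell+\kappa^2)$. Hence $\underline u$ is a subsolution if $\kappa=C_*\ell^{-2}$, with $C_*$ a large constant and $\ell$ large.

Now choose the three directions
\begin{equation}
\bn_\alpha=-\operatorname{sgn}(E_1)\Big(\frac{\cos\frac{2\pi\alpha}3}{\sqrt{D_1}},\frac{\sin\frac{2\pi\alpha}3}{\sqrt{D_2}},0,\dots,0\Big).
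\end{equation}
They sum to zero. The cubes of the cosines sum to $\frac34$, and those of the sines sum to zero. The three velocities therefore satisfy
\begin{equation}
v_1+v_2+v_3=-\frac{|E_1|}{10D_1^{3/2}\ell}+\frac{18C_*}{\ell^2},
\label{eq:sumv}
\end{equation}
which is negative if $K_0$ is large enough.

It remains to place $\underline u$ below $u$. Spatially uniform solutions starting at $-M$ and $\frac12$ converge to $-1$ and $1$. By comparison and Eq.~\ref{eq:speed}, there are $s_1$ and $r_1$, independent of $\Lambda$ and $b_\alpha$, such that $u(s_1)\ge-1-\kappa/2$ everywhere and $u_i(s_1)\ge1-\kappa$ for $\bn_\alpha\cdot(i-j)\ge r_1-b_\alpha$. Choose $x_1$ with $U(-x_1)=-1+\kappa/2$. Then
\begin{equation*}
u_i(s)\ge U\Big[\frac{\bn_\alpha\cdot(i-j)+b_\alpha-r_1}\ell-x_1-v_\alpha(s-s_1)\Big]-\kappa
\end{equation*}
holds at $s=s_1$, and hence for all later $s$. We may assume $\kappa<\frac14$. Thus $u_j(\Lambda)\ge\frac34$ if $b_\alpha=\ell v_\alpha\Lambda+b_0$, with $b_0$ large and independent of $\Lambda$. By Eq.~\ref{eq:sumv}, $\sum_\alpha b_\alpha<0$ for large $\Lambda$.
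\end{proof}

Geometrically, a droplet of the wrong phase is trapped behind three walls. The first term in Eq.~\ref{eq:v} only translates the triangle that they form. The cubic term shrinks it at a constant rate, whatever its size.

\runin{Robustness}%
We now restore the squeezed modes, the noise and the perturbation. Gaussian noise has no upper bound, so rare kicks drive oscillators far outside the range of Eq.~\ref{eq:amp}. To control them, divide space-time into \emph{cells} $(i,n)$, each consisting of a site $i$ and the slow-time interval $[n,n+1]$ with $n\ge0$ an integer. In SM~B we assign to each cell a random variable $Y_{i,n}\ge0$ that measures the noise it receives, and prove the following. From now on time arguments refer to $s$.

\begin{lemma}\label{lem:bound}
Assume Eq.~\ref{eq:init}, $\theta,\delta\le1$ and $\epsilon$ small. There are $M\ge2$ and $c_0>0$, independent of $\epsilon,\theta,\delta,L$, such that
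\begin{equation}
|A_j(s)|,|S_j(s)|\le\frac M2\Big[1+\sup_{i,\,n\le s}e^{-(|i-j|+s-n)/2}Y_{i,n}\Big].
\label{eq:apriori}
\end{equation}
For any finite set of distinct cells $\xi$ and any $y_\xi>0$,
\begin{equation}
\Prob(Y_\xi>y_\xi\text{ for all }\xi)\le\prod_\xi6e^{-c_0y_\xi^2/\theta}.
\label{eq:tail}
\end{equation}
\end{lemma}

Given integers $\Lambda,R$ and a number $0<\zeta\le1$, the \emph{box} of $(j,m)$ is the set of cells $(i,n)$ with $|i-j|\le R$ and $m\Lambda\le n\le(m+2)\Lambda$. We call $(j,m)$ a \emph{fault} if, for some $r\ge0$, a cell at distance $r$ from its box has $Y>\zeta e^{r/2}$. A large kick therefore counts as a fault over a correspondingly large region. The next two lemmas, proved in SM~C and SM~D, show that Eq.~\ref{eq:amp} is accurate away from faults and that faults are sparse.

\begin{lemma}\label{lem:avg}
Given $\Lambda$ and $\eta'>0$, there are $R$ and $\zeta,\delta,\epsilon_0>0$ such that the following holds for $\epsilon\le\epsilon_0$. Suppose that $(j,m)$ is not a fault. Let $u$ solve Eq.~\ref{eq:amp} with $u_i(m\Lambda)=A_i(m\Lambda)$ for $|i-j|\le R$ and $u_i(m\Lambda)=1$ elsewhere. Then $|u|\le M$, and for $(m+1)\Lambda\le s\le(m+2)\Lambda$,
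\begin{equation}
|A_j(s)-u_j(s)|\le\eta',\qquad|S_j(s)|\le\eta' .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:sparse}
Given $\Lambda,R,\zeta$, there is $c_1>0$ such that, for small $\theta$, every finite set $\mathcal S$ of pairs $(j,m)$ obeys
\begin{equation}
\Prob(\text{all of }\mathcal S\text{ are faults})\le q^{|\mathcal S|},\qquad q=e^{-c_1/\theta}.
\label{eq:sparse}
\end{equation}
\end{lemma}

We can now prove the Theorem. It suffices to treat the upper sign, since $\phi\to-\phi$ only reverses $\lambda$, $w$ and the noise. Fix $\eta'\le\frac14$ and take $M$ from Lemma~\ref{lem:bound}. Choose an integer $\Lambda$ so large that Lemma~\ref{lem:front} applies, and that the uniform solutions of Eq.~\ref{eq:amp} starting at $\frac12$ and $M$ are within $\eta'$ of $1$ for $s\ge\Lambda$. Then take $R,\zeta,\delta,\epsilon_0$ from Lemma~\ref{lem:avg}.

Call $(j,m)$ \emph{wrong} if $A_j(m\Lambda)<\frac12$. Nothing is wrong at $m=0$. Suppose that $(j,m+1)$ is wrong and $(j,m)$ is not a fault. Then for each $\alpha=1,2,3$ there is a wrong point $(i,m)$ with
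\begin{equation}
|i-j|\le R,\qquad\bn_\alpha\cdot(i-j)\ge-b_\alpha .
\label{eq:parents}
\end{equation}
Otherwise the solution $u$ of Lemma~\ref{lem:avg} would satisfy the hypothesis of Lemma~\ref{lem:front}, giving $A_j((m+1)\Lambda)\ge\frac34-\eta'\ge\frac12$.

This is the setting of Toom's contour argument~\cite{toom}. Comparisons of continuous-time dynamics with an eroder go back to Bramson and Gray~\cite{bramson}; see also Ref.~\cite{chakraborty}. In SM~E we give the version that we need.

\begin{lemma}\label{lem:toom}
Under Eqs.~\ref{eq:sparse} and~\ref{eq:parents} there are $C,c_2,L_0>0$ such that, for small $\theta$ and $L\ge L_0$,
\begin{equation}
\Prob\big((j,m)\text{ is wrong}\big)\le Cq+(m+1)e^{-c_2L/\theta}.
\end{equation}
\end{lemma}

Given $s\ge\Lambda$, choose $m$ with $(m+1)\Lambda\le s\le(m+2)\Lambda$. Suppose that $(j,m)$ is not a fault and that no $(i,m)$ with $|i-j|\le R$ is wrong. Then the solution $u$ of Lemma~\ref{lem:avg} starts in $[\frac12,M]$ at every site, so $|u_j(s)-1|\le\eta'$. Hence $|\phi_j-f_j|\le(2|f_j|+|h_j|)\eta'$. The complementary event has probability at most
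\begin{equation}
q+(2R+1)^d\big[Cq+(m+1)e^{-c_2L/\theta}\big],
\end{equation}
which tends to zero with $\theta$, uniformly for $s\le e^{c_2L/2\theta}$. By Lemma~\ref{lem:bound}, $\langle\phi_j^4\rangle$ is bounded uniformly in $j,s,\epsilon,\theta$ and $L$. The Cauchy-Schwarz inequality then shows that this event contributes arbitrarily little to Eq.~\ref{eq:main}. Taking first $\eta'$ and then $\theta_0$ small proves the Theorem with $c=c_2/2$.

\runin{Discussion}%
We have shown that parametric oscillators with a traveling pump, static springs and a single bath form a classical discrete time crystal. In Ref.~\cite{ys} the two phases are protected by the symmetry $t\to t+T$ that exchanges them. Here domain walls move at a finite speed, so both phases survive a weak force that favors one of them. The only added ingredient is a fixed delay between the pumps of neighboring oscillators, which may be convenient in Josephson or nanomechanical arrays.

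The result has definite limits. It does not cover the strictly uniform pump, for which the erosion in Eq.~\ref{eq:sumv} is absent, and our thresholds are not uniform as $\tau\to0$. It assumes springs of order $\epsilon$, whereas Ref.~\cite{ys} takes $J$ of order one, and it does not treat quantum noise. The constants are not optimized. The lifetime bound matches the estimate $\exp(cL^{d-1})$ of Ref.~\cite{ys} only for $d=2$. A proof for the uniform pump would have to show that symmetry alone cancels the drift of domain walls on all scales, and we leave this problem open.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}\textbf{\large Supplementary Material}\end{center}

Below, $c$ and $C$ denote positive constants that may change from line to line. They never depend on $\epsilon$, $\theta$, $\delta$ or $L$. A solution on a torus is regarded as a periodic solution on $\mathbb Z^d$, except in probability estimates, where cells and faults are counted on the torus.

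\begin{center}\textbf{A. ADMISSIBLE PUMPS}\end{center}

We prove Lemma~\ref{lem:pump}. Write $\Pi=\sum_{n\text{ odd}}\Pi_n\sin2nt$, with $\Pi_1=1$. For $n\ge3$, the sinusoid has $\Pi_n=0$ and the square wave has $\Pi_n=1/n$. All sums in this section run over odd $n$. We look for
\begin{equation}
f=\sin t+\Gamma\big(\tfrac7{24}\cos t+\psi\big),
\end{equation}
where $\psi(t+\pi)=-\psi(t)$ and $\psi$ is orthogonal to $\sin t$ and $\cos t$. After division by $\Gamma$, Eq.~\ref{eq:fh} becomes
\begin{equation}
\ddot\psi+\psi+\dot f+(\Delta-P\,\Pi)f=0 .
\end{equation}
At $\Gamma=0$ this equation is affine in $(\psi,P,\Delta)$. Its linear part is an isomorphism onto the antiperiodic $L^2$ functions, with $\psi$ in the Sobolev space $H^2$: the first harmonics determine $P$ and $\Delta$, and the others determine $\psi$. Using $2\,\Pi\sin t=\sum_n\Pi_n[\cos(2n-1)t-\cos(2n+1)t]$, the solution is $P=2$, $\Delta=0$ and
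\begin{equation}
\psi=\sum_{n\ge1}\frac{\Pi_n\cos(2n+1)t}{4n(n+1)}-\sum_{n\ge3}\frac{\Pi_n\cos(2n-1)t}{4n(n-1)} .
\end{equation}
The implicit function theorem continues it to small $\Gamma$, with corrections $O(\Gamma)$ in $H^2$ and hence in $C^1$.

Since $\Pi(\pi/2-t)=\Pi(t)$, the function $h(t)=f(\pi/2-t)$ solves the adjoint equation. We have $h\dot f+kf=1+O(\Gamma)$. It can be normalized by a common positive rescaling of $f$ and $h$, which does not affect the inequalities in Eq.~\ref{eq:adm}. Before this rescaling,
\begin{align}
a&=1+2\Gamma\big[\tfrac7{24}\sin2t+\psi(t)\sin t+\psi(\tfrac\pi2-t)\cos t\big]+O(\Gamma^2)\notag\\
&=1+\Gamma\Big[\frac13\sin2t-\sum_{n\ge3}\frac{\Pi_n\sin2nt}{n^2-1}\Big]+O(\Gamma^2)
\end{align}
in $C^1$. Therefore
\begin{equation}
\frac\beta\Gamma=\frac12+\frac32\sum_{n\ge3}\frac{n\Pi_n\cos2nt}{n^2-1}+O(\Gamma)\ge\frac18+O(\Gamma),
\end{equation}
where we used $|n\Pi_n|\le1$ and $\sum_{n\ge3}(n^2-1)^{-1}=\frac14$. Finally, $\overline{hf}=\frac7{24}\Gamma+O(\Gamma^2)$ and $\overline{h\dot f}=\frac12+O(\Gamma)$ are positive. \hfill$\square$

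\begin{center}\textbf{B. BOUND ON THE AMPLITUDES}\end{center}

We prove Lemma~\ref{lem:bound}. At each site define
\begin{equation}
W=\tfrac12(A^2+S^2)+\tfrac14\epsilon g\,a\,\phi^4,\qquad V=\sqrt{1+W},\qquad\hat V_j=\max_{|i-j|\le1}V_i ,
\end{equation}
with $a$ and $\beta$ evaluated at $t-\tau\cdot j$. Each of $|A|,|S|,|\phi|,|\dot\phi|$ is at most $CV$. Write $F=-g\phi^3+G$. It\^o's formula, together with Eqs.~\ref{eq:AS} and~\ref{eq:id}, gives
\begin{equation}
dW=\big[-\Gamma S^2-\epsilon g\beta\phi^4+\epsilon(hA+fS)G+\epsilon\theta a\big]dt+\sqrt{2\epsilon\theta}\,(hA+fS)\,dB .
\end{equation}
The terms proportional to $\phi^3\dot\phi$ have canceled. The continuous periodic function $\beta$ has a positive minimum, so Eq.~\ref{eq:w} and Young's inequality give
\begin{equation}
|(hA+fS)G|\le CV(\phi^2+\hat V)\le\tfrac12g\beta\phi^4+CV\hat V .
\end{equation}

Let $N\ge1$ be a constant to be chosen, and assume $\epsilon N\le1$. Until $N$ is fixed, $c$ and $C$ do not depend on it. From $\phi^4\ge2N\phi^2-N^2$ and $fA=\phi+hS$ we obtain
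\begin{equation}
S^2+\epsilon\phi^4\ge\tfrac12\epsilon N(S^2+\phi^2+\epsilon\phi^4)-\tfrac12\epsilon N^2\ge c\,\epsilon Nf^2V^2-C\epsilon N^2 .
\end{equation}
The square root is concave, so in slow time
\begin{equation}
dV_j\le\big[-cNf_j^2V_j+C(N^2+\hat V_j)\big]ds+dX^V_j .
\label{eq:dV}
\end{equation}
Here $X^V_j$ is one of the three martingales defined by
\begin{equation}
\big(dX^A_j,\,dX^S_j,\,dX^V_j\big)=\sqrt{2\epsilon\theta}\,\Big(h_j,\ f_j,\ \frac{h_jA_j+f_jS_j}{2V_j}\Big)dB_j .
\end{equation}
All three integrands are bounded. The quadratic variation of each martingale over a unit of slow time is thus at most $C_1\theta$, for some constant $C_1$. We define $Y_{i,n}$ as the maximum of $|X_i(s)-X_i(n)|$ over $s\in[n,n+1]$ and over the three martingales.

To prove Eq.~\ref{eq:tail}, choose one martingale and one sign for each cell $\xi$, which can be done in six ways per cell. Stop its signed increment in that cell upon reaching $y_\xi$, multiply by $y_\xi/C_1\theta$, and sum over cells. Increments from distinct cells are orthogonal, since they involve different Brownian motions or disjoint times. The sum is therefore a martingale $X$ with quadratic variation $[X]\le Q_0\equiv\sum_\xi y_\xi^2/C_1\theta$. If every level $y_\xi$ is reached, its final value is $Q_0$. Since $\exp(X-[X]/2)$ has mean at most one, this has probability at most $e^{-Q_0/2}$. Equation~\ref{eq:tail} follows with $c_0=1/2C_1$.

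Next we integrate Eq.~\ref{eq:dV} with the kernel $\mathcal E(s,s')=\exp(-cN\int_{s'}^sf_j^2)$. Because $f_j^2$ has slow period $\epsilon T$ and $\epsilon N\le1$, we have $\mathcal E\le Ce^{-\varrho(s-s')}$ with $\varrho=cN\overline{f^2}$. For any positive kernel $\mathcal E$ that is nondecreasing in $s'$, integration by parts gives
\begin{equation}
\Big|\int_n^{s''}\mathcal E(s,s')\,dX_j(s')\Big|\le2\,\mathcal E(s,s'')\,Y_{j,n},\qquad n\le s''\le n+1 .
\label{eq:ibp}
\end{equation}
For $\varrho\ge1$, and using Eq.~\ref{eq:init}, it follows that
\begin{equation}
V_j(s)\le CN^2+C\sum_{n\le s}e^{-(s-n)}Y_{j,n}+C\int_0^se^{-\varrho(s-s')}\hat V_j(s')\,ds' .
\label{eq:Vint}
\end{equation}
Fix $(j,s)$, let $Z$ be the supremum in Eq.~\ref{eq:apriori}, and set
\begin{equation}
Q=\sup_{i,\ s'\le s}e^{-(|i-j|+s-s')/2}\,V_i(s') .
\end{equation}
This is finite because the solution grows subexponentially. Applying Eq.~\ref{eq:Vint} at each $(i,s')$ and multiplying by the weight gives
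\begin{equation}
Q\le CN^2+CZ+\frac{CQ}{\varrho-1/2}.
\end{equation}
Fix $N$ so large that the last term is at most $Q/2$. Then $V_j(s)\le Q\le C(1+Z)$, which is Eq.~\ref{eq:apriori}. \hfill$\square$

Bounding $Z^4$ by the corresponding sum over cells and using Eq.~\ref{eq:tail} gives the uniform fourth-moment bound used in the main text. The proof also applies to finite arrays with free boundaries, uniformly in their size. It excludes blow-up there, and for $w=0$ it yields subexponential solutions on $\mathbb Z^d$ as subsequential limits in law.

\begin{center}\textbf{C. AVERAGING AWAY FROM FAULTS}\end{center}

We prove Lemma~\ref{lem:avg}. Here constants may depend on $M$ and $\Lambda$, but not on $R$ or $\zeta$. Let $m\Lambda\le s\le(m+2)\Lambda$. Since $(j,m)$ is not a fault, the supremum in Eq.~\ref{eq:apriori} is at most $\zeta\le1$ at every site with $|i-j|\le R$. Thus $|A_i|,|S_i|\le M$ at these sites, and $|u|\le M$ by comparison. In addition, $|F_i|\le C$ for $|i-j|\le R-1$.

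In slow time, Eq.~\ref{eq:AS} reads
\begin{equation}
dA_i=h_iF_i\,ds+dX^A_i,\qquad dS_i=\big(-\Gamma S_i/\epsilon+f_iF_i\big)ds+dX^S_i .
\end{equation}
All cells of the box have $Y\le\zeta$. Solving the second equation and using Eq.~\ref{eq:ibp} gives
\begin{equation}
|S_i(s)|\le Me^{-\Gamma(s-m\Lambda)/\epsilon}+C(\epsilon+\zeta),\qquad|i-j|\le R-1 .
\label{eq:S}
\end{equation}
This proves the bound on $S_j$ for small $\epsilon$ and $\zeta$.

Now integrate the first equation for $|i-j|\le R-2$. By Eqs.~\ref{eq:S} and~\ref{eq:w}, dropping $S$, $w$ and $X^A$ causes an error of at most $C(\epsilon+\zeta+\delta)$. The remaining integrand is a polynomial in $A_i$ and its neighbors, whose coefficients are bounded and have slow period $2T\epsilon$. During one such period each of these amplitudes changes by at most $C(\epsilon+\zeta)$. Replacing the coefficients by their averages, period by period, therefore causes a further total error of at most $C(\epsilon+\zeta)$, including the last incomplete period. The averaged integrand is the right side of Eq.~\ref{eq:amp}.

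Consequently $e_r(s)=\max_{|i-j|\le r}|A_i(s)-u_i(s)|$ satisfies
\begin{equation}
e_r(s)\le C(\epsilon+\zeta+\delta)+C_0\int_{m\Lambda}^se_{r+1}(s')\,ds',\qquad r\le R-2,
\end{equation}
and $e_{R-1}\le2M$. Iterating,
\begin{equation}
e_0(s)\le Ce^{2C_0\Lambda}(\epsilon+\zeta+\delta)+2M\frac{(2C_0\Lambda)^{R-1}}{(R-1)!}.
\end{equation}
This is at most $\eta'$ for large $R$ and small $\epsilon,\zeta,\delta$. \hfill$\square$

\begin{center}\textbf{D. SPARSENESS OF FAULTS}\end{center}

We prove Lemma~\ref{lem:sparse}. Constants may now depend on $\Lambda$, $R$ and $\zeta$. If all points of $\mathcal S$ are faults, each $x\in\mathcal S$ has a \emph{witness}: a cell $\xi_x$ at some distance $r_x$ from its box, with $Y_{\xi_x}>\zeta e^{r_x/2}$. A box has at most $C(1+r)^{d+1}$ cells at distance $r$. Likewise, a cell is at distance $r$ from at most $C(1+r)^{d+1}$ boxes.

Fix an assignment of witnesses. For each cell $\xi$ that is used, let $r_\xi$ be the largest distance at which it is used. Then
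\begin{equation}
\sum_{x:\,\xi_x=\xi}(1+r_x)\le C\sum_{r\le r_\xi}(1+r)^{d+2}\le Ce^{r_\xi}.
\end{equation}
By Eq.~\ref{eq:tail}, the probability of this assignment is at most
\begin{equation}
\prod_\xi6\exp\big(-c_0\zeta^2e^{r_\xi}/\theta\big)\le\prod_{x\in\mathcal S}6e^{-c(1+r_x)/\theta}.
\end{equation}
Summing over assignments gives $\big[\sum_{r\ge0}6C(1+r)^{d+1}e^{-c(1+r)/\theta}\big]^{|\mathcal S|}$, which is at most $e^{-c|\mathcal S|/2\theta}$ for small $\theta$. \hfill$\square$

\begin{center}\textbf{E. THE CONTOUR ESTIMATE}\end{center}

We prove Lemma~\ref{lem:toom}. The argument is Toom's~\cite{toom}, in the form given by Berman and Simon~\cite{berman} and G\'acs~\cite{gacs}. We include it because our rule differs from the north-east-center rule, for which the finite-size version is usually stated.

Call a wrong point $(j,m)$ a \emph{source} if $(j,m-1)$ is a fault. Every other wrong point $x$ has three wrong \emph{parents} $\pi_\alpha x$, one step earlier, chosen according to Eq.~\ref{eq:parents}. Let $\rho=-\frac13\sum_\alpha b_\alpha>0$ and define $\mathsf L_\alpha(j,m)=\bn_\alpha\cdot j-(b_\alpha+\rho)m$. Then
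\begin{equation}
\sum_\alpha\mathsf L_\alpha=0,\qquad\mathsf L_\alpha(\pi_\alpha x)\ge\mathsf L_\alpha(x)+\rho .
\label{eq:L}
\end{equation}

\emph{Clusters.} Fix a wrong point $x_0$. Consider the finite graph formed by $x_0$ and its ancestors, with each point linked to its parents. A \emph{cluster} at time $m$ is the set of time-$m$ points in one connected component of the part of this graph at times $\le m$. A source is a cluster by itself. The \emph{subclusters} of any other cluster are the clusters that contain parents of its points. Distinct clusters have no subcluster in common. A \emph{fork} is a pair of parents of the same point that lie in different subclusters. The subclusters of a given cluster are connected by forks, because a path between two of its points consists of excursions to earlier times, each of which begins and ends in the same subcluster.

\emph{Construction.} We maintain a list of clusters, each with three marked points $x_1,x_2,x_3$ called its \emph{poles}. The \emph{span} of a listed cluster is $\sum_\alpha\mathsf L_\alpha(x_\alpha)$. Initially the list contains only $\{x_0\}$, with all poles at $x_0$ and span zero.

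If a listed cluster is not a source, we replace it as follows. Draw the three links from $x_\alpha$ to $y_\alpha=\pi_\alpha x_\alpha$. Choose a minimal tree of subclusters and forks that connects the subclusters containing $y_1,y_2,y_3$. Draw its forks and list its subclusters. The $\alpha$ pole of a new cluster is $y_\alpha$ if it contains that point. Otherwise it is the end of the fork through which the tree leaves this cluster toward $y_\alpha$.

For each $\alpha$, the new $\alpha$ poles are $y_\alpha$ together with one end of each new fork. The two ends of a fork are simultaneous and at most $2R$ apart. By the first relation in Eq.~\ref{eq:L}, each fork therefore contributes at least $-C_R$ to the total span, where $C_R=2R\sum_\alpha|\bn_\alpha|$. By the second relation, a replacement that uses $p$ forks raises the total span by at least $3\rho-C_Rp$. It also lengthens the list by $p$. By minimality, each fork has some $y_\alpha$ on either side, so both of its ends are poles. Hence the drawn graph remains connected when the poles of each listed cluster are identified.

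The procedure ends when the list contains only sources, at which point the total span is zero. If it used $N_0$ replacements and $\Phi$ forks, then $3\rho N_0\le C_R\Phi$. The result is a connected graph that contains $x_0$ and $\Phi+1$ distinct sources. It has at most $3N_0+\Phi\le C_2\Phi$ edges, where $C_2=\lceil1+C_R/\rho\rceil$.

\emph{Counting.} Traversing each edge twice, and adding null steps if necessary, gives a walk of $2C_2\Phi$ steps from $x_0$ through all of these sources. Each step has at most $\mathcal N=3(4R+1)^d$ possibilities. There are at most $(2\mathcal N)^{2C_2\Phi+1}$ such walks with a marked subset of points. On $\mathbb Z^d$, Eq.~\ref{eq:sparse} then gives
\begin{equation}
\Prob(x_0\text{ is wrong})\le\sum_{\Phi\ge0}(2\mathcal N)^{2C_2\Phi+1}q^{\Phi+1}\le Cq
\end{equation}
for small $q$.

On a torus, carry out the construction in $\mathbb Z^d$ and set $\Phi_L=\lfloor L/5C_2R\rfloor$. A walk of at most $2C_2\Phi_L$ steps has spatial diameter less than $L$, so its distinct points remain distinct on the torus. The preceding bound therefore covers $\Phi\le\Phi_L$. If $\Phi>\Phi_L$, cut the walk into at most $2\Phi/\Phi_L$ pieces of at most $2C_2\Phi_L$ steps. One piece contains at least $\Phi_L/2$ distinct sources, and it starts at one of $L^d(m+1)$ points of the space-time torus, where $m$ is the time of $x_0$. The probability that such a piece exists is at most
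\begin{equation}
L^d(m+1)(2\mathcal N)^{2C_2\Phi_L+1}q^{\Phi_L/2}.
\end{equation}
Since $q=e^{-c_1/\theta}$, this is at most $(m+1)e^{-c_2L/\theta}$ for $L\ge L_0=5C_2R$ and small $\theta$. \hfill$\square$

\end{document}
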